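\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bi}{\boldsymbol{i}}
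\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bn}{\boldsymbol{n}}

\begin{document}

\title[Logarithmic Hilbert schemes of curves via Rees algebras]
{Logarithmic Hilbert schemes of curves as weighted blow-ups, via extended Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arena and Song showed that the logarithmic Hilbert scheme of points on a smooth pointed curve is reached from the symmetric product by a sequence of weighted blow-ups. We give a short, direct proof. Each intermediate moduli stack is a torus quotient of an open set in the Hilbert scheme of a family of curves, and adding a bubble replaces this open set by an open set in the spectrum of an explicit extended Rees algebra. The argument uses neither Hassett spaces nor a blow-down criterion, and it works in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

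\section{Introduction}

Fix a smooth projective curve $C$ over a field $k$ and a divisor $D=p_1+\dots+p_\ell$ of distinct $k$-points. A point of the \emph{logarithmic Hilbert scheme} $\Hilb^n(C|D)$ consists of
\begin{enumerate}
\item a curve $\tilde C$, made by attaching a chain of rational \emph{bubbles} to $C$ at each $p_r$, with the marking moved to a point $\tilde p_r$ at the far end of the chain;
\item an effective divisor $Z\subset\tilde C$ of degree $n$ that misses the nodes and markings and meets every bubble.
\end{enumerate}
Pushing $Z$ forward to $C$ gives a morphism to $\Hilb^n(C)=\Sym^n(C)$.

Arena and Song \cite{AS} interpolate between these two spaces by stacks $\Hilb^n(C|D)_{\le\bi}$, indexed by $\bi=(i_1,\dots,i_\ell)\in\{0,\dots,n\}^\ell$, in which $Z$ may have multiplicity up to $i_r$ at $\tilde p_r$. The definition is recalled in Section~\ref{sec:interm}. Write $\bn=(n,\dots,n)$, and let $1_r$ be the $r$-th unit vector. The purpose of this note is to give a simpler proof of their main theorem.

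\begin{thmA}[Arena--Song]
Every path from $\mathbf 0$ to $\bn$ that raises one entry by one at each step gives a factorization
\[
\Hilb^n(C|D)=\Hilb^n(C|D)_{\le\mathbf 0}\to\cdots\to\Hilb^n(C|D)_{\le\bi}\to\cdots\to\Hilb^n(C|D)_{\le\bn}=\Sym^n(C)
\]
into $n\ell$ weighted blow-ups. The step $\Hilb^n(C|D)_{\le\bi-1_r}\to\Hilb^n(C|D)_{\le\bi}$ has weights $(1,\dots,i_r)$. The composite between any two of these stacks is independent of the path.
\end{thmA}

The content lies in a single step, described in \cite[Theorem B]{AS}. We prove it in a form that also specifies the Rees algebra.

\begin{thmB}
Suppose that $i:=i_r\ge1$. There is a morphism
\[
\Hilb^n(C|D)_{\le\bi-1_r}\to\Hilb^n(C|D)_{\le\bi}
\]
that contracts the last bubble over $p_r$ when it has degree $i$ and pushes the divisor forward. It is the weighted blow-up of the Rees algebra generated by the ideals of the loci $\{Z\ge(i+1-d)\,\tilde p_r\}$, placed in degree $d$ for $1\le d\le i$. Its center is the smooth substack $\{Z\ge i\,\tilde p_r\}$, its weights are $(1,\dots,i)$, and its exceptional divisor is the locus where $\tilde p_r$ lies on a bubble of degree $i$.
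\end{thmB}

\subsection{Rescaling a polynomial}
Let $x$ be a coordinate at $\tilde p_r$, and write an equation of $Z$ as
\[
f=a_i+a_{i-1}x+\dots+a_1x^{i-1}+gx^i .
\]
A new bubble is created by the substitution $x=uy$, where $u$ is the smoothing parameter of the new node. For $i$ points of $Z$ to move onto this bubble, $f$ must become divisible by $u^i$. This means that
\[
a_d=u^db_d\qquad(1\le d\le i)
\]
for some functions $b_d$. These are the equations of a weighted blow-up with weights $(1,\dots,i)$.

To globalize this computation, we label each node by the number of points lying beyond it. This presents every intermediate stack as a torus quotient of a smooth scheme (Proposition~\ref{prop:quotient}). Theorem B becomes an isomorphism between two schemes, and we write down the maps in both directions: they are $Z\mapsto\pi^*Z-iE$ and $Z'\mapsto\pi_*Z'$, where $\pi$ is the blow-up that creates the bubble and $E$ is its exceptional divisor.

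\subsection{Related work}
Hilbert schemes on expansions were constructed by Li--Wu \cite{LW}, building on \cite{Li}, and were generalized by Maulik--Ranganathan \cite{MR} and Kennedy-Hunt \cite{KH}. The intermediate stacks, the centers and the weights are all due to Arena and Song, who also explain the weights by the degrees of the elementary symmetric functions.

The proof in \cite{AS}, which is the only earlier one we know, realizes each intermediate stack as a relative coarse space of a symmetric group quotient of a locus in a Hassett space \cite{Has}. It computes the normal bundle of the exceptional divisor from Hassett's description of his reduction maps, and then applies the weighted blow-down theorem of \cite{ADIMOP}. None of these ingredients is needed below. Separatedness, which is a hypothesis of the blow-down theorem, is here a consequence.

Several ideas in our proof have earlier sources. The labelling of nodes is the analogue for pairs of the numerical support condition of Gulbrandsen--Halle--Hulek \cite{GHH}, who use it to present Li--Wu stacks of degenerations as torus quotients. Blume \cite{Blu} describes the moduli of divisors on chains of projective lines by polynomial coefficients and node parameters. The presentation of weighted blow-ups by extended Rees algebras is due to Quek--Rydh \cite{QR} and W{\l}odarczyk \cite{Wlo}. Finally, our Rees algebra and the divisor $\pi^*Z-iE$ are instances of the coefficient ideal and the controlled transform from resolution of singularities; see \cite{Kol}.

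\subsection{Notes to the reader}
The field $k$ is arbitrary, whereas \cite{AS} assumes characteristic zero. As is implicit there, the markings are rational points, and divisors are pushed forward as cycles. The results we quote are the standard ones in Section~\ref{sec:background} and Section~\ref{subsec:rees}. Section~\ref{sec:example} is only an illustration. A subscript, as in $X_W$, denotes base change, and we keep the same name for a function or section after pullback.

\section{Background on expansions and divisors}\label{sec:background}

\subsection{Expanded degenerations}
Let $X\to S$ be a flat family of nodal curves with a section $\sigma$ in its smooth locus, and let $u$ be the coordinate on $\A^1$. The \emph{one-step expansion} along $\sigma$ is the blow-up
\[
\pi\colon X'=\Bl_{\sigma\times\{0\}}(X\times\A^1)\to X\times\A^1 .
\]
It is a flat family of nodal curves over $S\times\A^1$, and the proper transform $\sigma'$ of $\sigma\times\A^1$ is a section in its smooth locus. Over an open set where $\sigma$ has equation $x$, it is covered by two charts
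\begin{equation}\label{eq:charts}
x=uy\qquad\text{and}\qquad u=xw,\qquad\text{glued by } w=1/y .
\end{equation}
The exceptional divisor $E$ has equation $u$ in the first chart and $x$ in the second, and $\sigma'$ has equation $y$. The fibers with $u\ne0$ are unchanged. A fiber with $u=0$ acquires a bubble $\PP^1$, attached at the node $x=w=0$, and $y$ is an affine coordinate on the rest of the bubble.

Start with $C\to\Spec k$ and a point $p$, and repeat this construction $N$ times, always along the newest section. The result is the \emph{standard family} $C[N]\to\A^N$. It is equivariant for the torus $\Gm^N$ that scales the coordinates. Its last section is the \emph{endpoint} $\tilde p$, and its geometric fibers are the \emph{expansions} of $(C|p)$. A fiber has one node for each vanishing coordinate, and these nodes appear in the order of the coordinates as one moves away from $C$. The \emph{rubber torus} of an expansion is its group of automorphisms over $C$ fixing $\tilde p$. It has one factor $\Gm$ for each bubble.

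\subsection{The stack Exp}
We need only the following description of Li's stack of expansions $\Exp(C|p)$. See \cite[\S4]{Li} and \cite[Theorem 1.3.2 and Proposition 8.3.1]{ACFW}, or the summary in \cite[\S3.3]{Oes}.

\begin{proposition}\label{prop:exp}
The standard families define representable \'etale morphisms $[\A^N/\Gm^N]\to\Exp(C|p)$, along which the universal curve pulls back to $[C[N]/\Gm^N]$. The geometric points of $\Exp(C|p)$ are the expansions, with the rubber tori as automorphism groups. The stabilizer of a point of $\A^N$ maps isomorphically to the rubber torus of its fiber.
\end{proposition}

A torus orbit in $\A^N$ is determined by the set of coordinates that vanish on it. Hence \emph{the lifts of an expansion to $[\A^N/\Gm^N]$ correspond bijectively to the order-preserving injections from its nodes to the coordinates.}

For several markings, $\Exp(C|D)=\prod_r\Exp(C|p_r)$, and its universal curve $\mathscr C$ is the fiber product over $C$ of the universal curves of the factors. We write $\mathscr C^{\mathrm{sm}}$ for its relative smooth locus.

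\subsection{Relative divisors}
Let $X\to S$ be smooth and quasi-projective of relative dimension one, with $S$ of finite type over $k$. A \emph{relative divisor} is an effective Cartier divisor that is flat over the base. We use three standard facts \cite[Expos\'e XVII, \S6.3]{SGA4}, \cite[\S\S1.1--1.3]{KM}.
\begin{enumerate}
\item[(D1)] The scheme $\Hilb^n(X/S)=\Sym^n_S(X)$ is separated and smooth of relative dimension $n$ over $S$. It represents relative divisors that are finite of degree $n$ over the base.
\item[(D2)] After any base change, a locally principal closed subscheme with finite fibers is a relative divisor.
\item[(D3)] If $Z_0\subset Z$ are relative divisors, then so is $Z-Z_0$.
\end{enumerate}

Suppose that a section $\sigma$ lies in an open set $U\subset X$, where it has equation $x$. For every $i$, a function $f$ on $U$ has a unique \emph{Taylor expansion}
\begin{equation}\label{eq:taylor}
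f=a_i+a_{i-1}x+\dots+a_1x^{i-1}+gx^i,\qquad a_d\in\cO(S),\quad g\in\cO(U).
\end{equation}
It is obtained by subtracting $\sigma^*f$, dividing by the nonzerodivisor $x$, and repeating. It commutes with base change.

\section{Construction of $\Hilb^n(C|D)_{\le\bi}$ as a torus quotient}\label{sec:interm}

\subsection{Intermediate stability conditions}

\begin{definition}[{\cite[\S3.1]{AS}}]
A divisor $Z$ of degree $n$ in the smooth locus of an expansion $\tilde C$ of $(C|D)$ is \emph{$\bi$-stable} if
\begin{enumerate}
\item its multiplicity at $\tilde p_r$ is at most $i_r$, for each $r$;
\item whenever $\tilde p_r$ lies on a bubble, $Z$ has degree greater than $i_r$ on that bubble;
\item its stabilizer in the rubber torus is finite.
\end{enumerate}
The stack $\Hilb^n(C|D)_{\le\bi}$ is the substack of $\Hilb^n(\mathscr C^{\mathrm{sm}}/\Exp(C|D))$ of families whose geometric fibers are $\bi$-stable.
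\end{definition}

Condition (3) says that $Z$ meets each bubble outside its two special points. Given (1) and (2), this is equivalent to $Z$ having positive degree on each bubble. Thus $\bi=\mathbf 0$ gives $\Hilb^n(C|D)$. For $\bi=\bn$ no bubble can occur, and we get $\Hilb^n(C)$.

\subsection{Balanced divisors}
Let $S_{\bi}$ be the affine space with coordinates $u_{r,j}$, where $1\le r\le\ell$ and $i_r<j\le n$, and let $T_{\bi}$ be the torus scaling them. Let $C_{\bi}\to S_{\bi}$ be the family obtained from $C$ by expanding at each $p_r$ with the parameters
\[
u_{r,n},\ u_{r,n-1},\ \dots,\ u_{r,i_r+1},
\]
in this order. Expansions at different markings have disjoint centers. So $C_{\bi}$ is the fiber product over $C$ of $\ell$ standard families, and $C_{\bi-1_r}$ is the one-step expansion of $C_{\bi}$ along $\tilde p_r$ with parameter $u_{r,i_r}$.

In a fiber where $u_{r,j}=0$, we give the corresponding node the \emph{label} $j$. The \emph{tail} of a node is the chain of bubbles that it separates from $C$.

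\begin{definition}
A divisor of degree $n$ in the smooth locus of a geometric fiber of $C_{\bi}$ is \emph{balanced} if its degree on the tail of each node equals the label of that node, and its multiplicity at each $\tilde p_r$ is at most $i_r$. We let $V_{\bi}\subset\Hilb^n(C_{\bi}^{\mathrm{sm}}/S_{\bi})$ be the locus of balanced divisors.
\end{definition}

Over the hyperplane $u_{r,j}=0$, the corresponding tail cuts out an open and closed subset of $C_{\bi}^{\mathrm{sm}}$, so the degree on it is locally constant. The bound on multiplicities is an open condition. Hence $V_{\bi}$ is a $T_{\bi}$-invariant open subscheme. By (D1), it is separated and smooth over $S_{\bi}$.

\begin{proposition}\label{prop:quotient}
We have $\Hilb^n(C|D)_{\le\bi}\cong[V_{\bi}/T_{\bi}]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exp} and base change, the morphism
\[
[V_{\bi}/T_{\bi}]\to\Hilb^n(\mathscr C^{\mathrm{sm}}/\Exp(C|D))
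\]
is representable and \'etale. Its fiber over a geometric point $(\tilde C,Z)$ is the set of labellings of the nodes that make $Z$ balanced. Here a labelling assigns to the nodes over $p_r$, read outward from $C$, a strictly decreasing sequence of integers in $(i_r,n]$.

The only candidate labels each node by the degree of $Z$ on its tail. This is a labelling exactly when every bubble has positive degree and the last bubble over each $p_r$ has degree greater than $i_r$. So the fiber is one point if $Z$ is $\bi$-stable, and it is empty otherwise.

The diagonal of our morphism is therefore a surjective open immersion. The morphism is thus an \'etale monomorphism, that is, an open immersion, and its image is the $\bi$-stable locus.
\end{proof}

\section{The example of $\Hilb^2(\PP^1|0)$}\label{sec:example}

The divisors of degree two on $\PP^1$ that avoid $\infty$ form the plane of polynomials $x^2+a_1x+a_2$. A point of $V_1$ over this plane consists of a parameter $u$ and a polynomial $y^2+b_1y+b_2$ with $(b_1,b_2)\ne(0,0)$. Pushing forward along $x=uy$ multiplies the roots by $u$, so it is the map
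\[
(u,b_1,b_2)\mapsto(a_1,a_2)=(ub_1,u^2b_2).
\]
Dividing the source by $\Gm$, acting with weights $(-1,1,2)$, gives the weighted blow-up of the origin with weights $(1,2)$. The remaining step, from $i=1$ to $i=0$, blows up a Cartier divisor with weight one and is an isomorphism.

\section{The weighted blow-ups}\label{sec:wbu}

\subsection{Rees algebras and weighted blow-ups}\label{subsec:rees}
We recall the definitions of \cite{QR}. A \emph{Rees algebra} on a scheme or stack $V$ is a finitely generated graded algebra $\bigoplus_{d\ge0}I_d$ formed from ideals $\cO_V=I_0\supset I_1\supset\cdots$ with $I_dI_e\subset I_{d+e}$. Its \emph{weighted blow-up} $\Bl_{I_\bullet}V$ is the stack-theoretic Proj: remove the vanishing locus of the elements of positive degree from the relative spectrum, and divide by $\Gm$. This stack is proper over $V$, and its formation commutes with flat base change.

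When $V$ is smooth, we say that the blow-up has \emph{center} $Y$ and \emph{weights} $(1,\dots,i)$ if $I_1$ defines a smooth substack $Y$ of codimension $i$ and, locally on a smooth atlas, there are functions $a_1,\dots,a_i$ such that
\begin{equation}\label{eq:weights}
I_d=\bigl(a_1^{e_1}\cdots a_i^{e_i}\ :\ e_1+2e_2+\dots+ie_i\ge d\bigr)\qquad\text{for all }d .
\end{equation}

Set $I_d=\cO_V$ for $d<0$. The \emph{extended Rees algebra} is
\[
\cR=\bigoplus_{d\in\mathbb Z}I_d\,u^{-d}\subset\cO_V[u^{\pm1}],\qquad\deg u=-1 .
\]
Let $B_+\subset\Spec_V\cR$ be the complement of the vanishing locus of the elements of positive degree. Then, as in \cite{QR,Wlo},
\begin{equation}\label{eq:cobordant}
\Bl_{I_\bullet}V=[B_+/\Gm],\qquad\text{with exceptional divisor }\{u=0\}.
\end{equation}
Indeed, if $h\in I_d$ with $d>0$, then $u=(hu^{1-d})/(hu^{-d})$. So $\cR$ and its part of nonnegative degree become equal when $hu^{-d}$ is inverted.

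\subsection{Intermediate blow-ups}
Fix $\bi$ and $r$ with $i:=i_r\ge1$, and abbreviate
\[
V=V_{\bi},\qquad W=V_{\bi-1_r},\qquad S=S_{\bi},\qquad X=C_{\bi}^{\mathrm{sm}},\qquad\sigma=\tilde p_r,\qquad u=u_{r,i}.
\]
Let $\pi\colon X'\to X\times\A^1$ be the one-step expansion along $\sigma$, with endpoint $\sigma'$ and exceptional divisor $E$. The relative smooth locus of $X'$ is $C_{\bi-1_r}^{\mathrm{sm}}$.

Contracting the new bubble preserves the degrees on all other tails and the multiplicities at all other endpoints. If the bubble has degree $i$, the pushforward has multiplicity exactly $i$ at $\sigma$. This gives the following test for a divisor $Z'$ of degree $n$ in the smooth locus of a geometric fiber of $X'$.
\begin{itemize}
\item[$(*)$] $Z'$ is balanced if and only if $\pi_*Z'$ is balanced, $Z'$ has multiplicity less than $i$ at $\sigma'$, and, when $u=0$, it has degree $i$ on the new bubble.
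\end{itemize}

Let $Z\subset X_V$ be the universal divisor. For $1\le d\le i$, let $J_d\subset\cO_V$ be the ideal of the closed subscheme over which $Z$ contains $(i+1-d)\sigma$. These ideals are $T_{\bi}$-invariant. Define
\[
\cR=\cO_V[u,\ J_1u^{-1},\ \dots,\ J_iu^{-i}]=\bigoplus_{d\in\mathbb Z}I_d\,u^{-d},
\]
and form $B_+$ as above. Locally on $V$, choose equations $x$ of $\sigma$ and $f$ of $Z$ on a neighborhood of $\sigma$, and expand $f$ as in \eqref{eq:taylor}. Then $J_d=(a_d,\dots,a_i)$. Since $a_eu^{-d}=u^{e-d}\cdot a_eu^{-e}$ for $e\ge d$, we find
\begin{equation}\label{eq:localR}
\cR=\cO_V[u,b_1,\dots,b_i],\qquad b_d:=a_d/u^d,
\end{equation}
and $B_+$ is the locus where some $b_d$ is nonzero.

\begin{lemma}\label{lem:center}
The weighted blow-up $\Bl_{I_\bullet}V$ has center $Y=\{Z\ge i\sigma\}$ and weights $(1,\dots,i)$.
\end{lemma}

\begin{proof}
Taking graded pieces in \eqref{eq:localR} gives \eqref{eq:weights}. In particular, $I_1=J_1$ is the ideal of $Y$. By (D3), the map $Z\mapsto Z-i\sigma$ identifies $Y$ with an open subscheme of $\Hilb^{n-i}(X/S)$. By (D1), $Y$ is smooth of codimension $i$ in $V$.
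\end{proof}

The next two lemmas construct morphisms between $B_+$ and $W$.

\begin{lemma}\label{lem:pull}
The divisor $Z':=\pi^*Z-iE$ on $X'_{B_+}$ defines a morphism $\alpha\colon B_+\to W$.
\end{lemma}

\begin{proof}
The function $u$ is a nonzerodivisor on $B_+$, and hence on the flat $B_+$-scheme $X'_{B_+}$. The locally principal subschemes $E$ and $\pi^*Z$ are Cartier divisors where $u$ is invertible, so they are Cartier divisors everywhere. Substituting $a_d=u^db_d$, we see that in the two charts \eqref{eq:charts} the divisor $Z'$ has the equations
\begin{equation}\label{eq:transform}
\begin{aligned}
f/u^i&=b_i+b_{i-1}y+\dots+b_1y^{i-1}+gy^i,\\
f/x^i&=b_iw^i+b_{i-1}w^{i-1}+\dots+b_1w+g .
\end{aligned}
\end{equation}
Away from $E$ it coincides with $Z$. So $Z'$ is effective.

Consider a geometric point of $B_+$ with $u=0$. There all the $a_d$ vanish. Since $Z$ has multiplicity at most $i$ at $\sigma$, it has multiplicity exactly $i$, and $g(\sigma)\ne0$. By \eqref{eq:transform}, the fiber of $Z'$ misses the new node and has degree $i$ on the new bubble. On the other components it equals $Z-i\sigma$. At a geometric point with $u\ne0$, the fibers of $Z'$ and $Z$ agree.

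Thus every fiber of $Z'$ is a divisor of degree $n$ in the smooth locus, and it pushes forward to the fiber of $Z$. By (D2), $Z'$ is flat over $B_+$. It is closed in the proper $B_+$-scheme $\pi^{-1}(Z)$, so it is finite over $B_+$. Its fibers have multiplicity less than $i$ at $\sigma'=\{y=0\}$, because the $b_d$ have no common zero on $B_+$. By $(*)$, they are balanced.
\end{proof}

\begin{lemma}\label{lem:push}
Let $Z'\subset X'_W$ be the universal divisor. Then $\pi_*Z'$ defines a morphism $\rho\colon W\to V$, and $(\rho,u)\colon W\to V\times\A^1$ lifts to a morphism $\beta\colon W\to B_+$.
\end{lemma}

\begin{proof}
The scheme $W$ is smooth over $S\times\A^1$. Hence $X_W$ is smooth over $k$, and $\pi\colon X'_W\to X_W$ is its blow-up along the smooth subscheme $\sigma\cap\{u=0\}$ of codimension two. The pushforward $Z:=\pi_*Z'$ of Weil divisors is therefore an effective Cartier divisor on $X_W$.

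The support of $Z$ lies in $\pi(Z')$, so $Z$ is finite over $W$, and it is flat by (D2). It has degree $n$, because this is true over the dense open set $\{u\ne0\}$. Each fiber of $Z$ agrees with that of $Z'$ away from the center of $\pi$. Comparing degrees shows that each fiber of $Z$ is the pushforward of the fiber of $Z'$. By $(*)$, we obtain $\rho\colon W\to V$.

The divisor $\pi^*Z-Z'$ is supported on the smooth divisor $E$. A new bubble has intersection numbers $0$, $i$ and $-1$ with $\pi^*Z$, $Z'$ and $E$, respectively. Every component of $E$ is a union of such bubbles, so
\[
\pi^*Z=Z'+iE .
\]
Consequently $f/u^i$ is a regular function on the chart $x=uy$, and it is an equation of $Z'$. Write its Taylor expansion along $\sigma'$ as $b'_i+b'_{i-1}y+\dots+b'_1y^{i-1}+g'y^i$. The coefficient of $y^{i-d}$ in $f$ is then both $a_du^{i-d}$ and $u^ib'_d$. Since $u$ is a nonzerodivisor on $W$, we get
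\[
a_d=u^db'_d\qquad(1\le d\le i).
\]
By \eqref{eq:localR}, the homomorphism $\cO_V[u^{\pm1}]\to\rho_*(\cO_W[u^{-1}])$ therefore carries $\cR$ into $\rho_*\cO_W$, sending $b_d$ to $b'_d$. This defines a morphism $W\to\Spec_V\cR$. The $b'_d$ have no common zero, since $Z'$ has multiplicity less than $i$ at $\sigma'$. So the morphism lands in $B_+$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Where $u\ne0$, the morphism $\pi$ is an isomorphism. There $W$ and $B_+$ both equal $(V\setminus Y)\times\Gm$, and $\alpha$ and $\beta$ are the identity. This open set is schematically dense in $W$ and in $B_+$, and both schemes are separated. It follows that $\alpha$ and $\beta$ are mutually inverse. For the same reason, they are equivariant for $T_{\bi-1_r}=T_{\bi}\times\Gm$, where the last factor scales $u$.

Now Proposition~\ref{prop:quotient}, formula \eqref{eq:cobordant} and flat base change give
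\[
\Hilb^n(C|D)_{\le\bi-1_r}\cong[B_+/(T_{\bi}\times\Gm)]=[(\Bl_{I_\bullet}V)/T_{\bi}]=\Bl_{I_\bullet}\Hilb^n(C|D)_{\le\bi}.
\]
The projection to $\Hilb^n(C|D)_{\le\bi}$ is induced by $\rho$, which contracts the new bubble and pushes the divisor forward. Lemma~\ref{lem:center} gives the center and the weights. The exceptional divisor $\{u=0\}$ is the locus where there is a node over $p_r$ with label $i$. As $i$ is the smallest available label, this happens exactly when $\tilde p_r$ lies on a bubble of degree $i$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem A]
A path from $\mathbf 0$ to $\bn$ has $n\ell$ steps, and Theorem B applies to each of them. For $\bj\le\bi$, the composite along any path from $\bj$ to $\bi$ is induced by a morphism $V_{\bj}\to V_{\bi}$ that is equivariant for the projection $T_{\bj}\to T_{\bi}$. On geometric points, this morphism is the pushforward of divisors along the contraction $C_{\bj}\to C_{\bi}$. Since $V_{\bj}$ is reduced and $V_{\bi}$ is separated, this determines the morphism, which is therefore independent of the path. For $\bj=\mathbf 0$ and $\bi=\bn$, it gives the pushforward morphism $\Hilb^n(C|D)\to\Sym^n(C)$.
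\end{proof}

\begin{corollary}
Each $\Hilb^n(C|D)_{\le\bi}$ is a smooth proper algebraic stack of dimension $n$ with finite diagonal. In characteristic zero it is Deligne--Mumford.
\end{corollary}

\begin{proof}
The stack $[V_{\bi}/T_{\bi}]$ is smooth of dimension $n$ and has affine diagonal. It is proper by Theorem A, so its diagonal is finite. In characteristic zero, its finite stabilizers are reduced.
\end{proof}

\begin{remark}
Our morphisms between the intermediate stacks agree with those that \cite{AS} obtains from Hassett spaces. Both are the identity on the dense open substack $\Sym^n(C\setminus D)$. The resulting isomorphism between them is a section of a finite morphism over a dense open substack of the normal source, so it extends to the whole source.
\end{remark}

\end{document}
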